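\documentclass[a4paper,english]{article}

\usepackage[utf8]{inputenc}
\usepackage{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand*{\R}{\mathbb{R}}
\newcommand*{\Rd}{{\mathbb{R}^d}}
\newcommand*{\D}{\mathbb{D}}
\newcommand*{\E}{\mathbb{E}}
\renewcommand*{\P}{\mathbb{P}}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\caC}{\mathcal{C}}
\newcommand*{\caF}{\mathcal{F}}
\newcommand*{\caH}{\mathcal{H}}
\newcommand*{\caI}{\mathcal{I}}
\newcommand*{\caO}{\mathcal{O}}
\newcommand*{\caT}{\mathcal{T}}
\newcommand*{\bi}{\mathbf{i}}
\newcommand*{\bj}{\mathbf{j}}
\newcommand*{\e}{\mathrm{e}}
\newcommand*{\ii}{\mathrm{i}}
\newcommand*{\intd}{\mathrm{d}}
\newcommand*{\Ireg}{I_{\mathrm{reg}}}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}

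\allowdisplaybreaks

\begin{document}

\title{A H\"ormander theorem and logarithmic asymptotics of the densities for degenerate systems of SPDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We study $\R^m$-valued solutions of
\[ Lu^\eps=\eps\sum_{j=1}^k\sigma_j(u^\eps)\dot F^j+b(u^\eps), \]
where $L$ is the heat operator in dimension $d\ge1$ or the wave operator in dimension $d\le3$. The noises are white in time and spatially correlated, or space-time white if $d=1$. No ellipticity is assumed, and $k$ may equal one. We prove that the finite-dimensional distributions have smooth densities on the set where the vector fields $\sigma_j$ are not tangent to infinite order to a proper affine subspace. This condition is strictly weaker than the Lie bracket condition on the $\sigma_j$. It is also necessary, if the density is to be polynomially bounded in $1/\eps$ for every drift and initial datum. Under the same condition we prove Varadhan's formula $\eps^2\log p^\eps(y)\to-I(y)$ outside a closed nowhere dense set, and we show that exceptional points can occur.
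\end{abstract}

\section{Introduction}

This article deals with the system of stochastic partial differential equations (SPDEs)
\begin{equation}\label{spde}
 Lu^\eps(t,x)=\eps\sum_{j=1}^k\sigma_j(u^\eps(t,x))\dot F^j(t,x)+b(u^\eps(t,x)),
\end{equation}
for $(t,x)\in(0,T]\times\Rd$ and $\eps\in(0,1]$. The solution takes values in $\R^m$, the heat or wave operator $L$ acts on each component, and $\sigma_1,\dots,\sigma_k,b$ are smooth vector fields. The $\dot F^j$ are independent Gaussian noises, white in time and homogeneous in space. We ask when $u^\eps(t,x)$ has a smooth density $p^\eps$, and how $\eps^2\log p^\eps$ behaves as $\eps\downarrow0$, if the $\sigma_j$ do not span $\R^m$.

For diffusions both questions have classical answers. Smoothness follows from the bracket condition of H\"ormander \cite{hormander}, and the search for a probabilistic proof was the origin of the Malliavin calculus \cite{malliavin}. The logarithmic estimates of Varadhan \cite{varadhan} were carried over to the hypoelliptic case by L\'eandre \cite{leandre1,leandre2}.

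For \eqref{spde} the theory has been essentially elliptic. Smooth densities are known where the $\sigma_j$ span $\R^m$: see \cite{ballypardoux,nualartquer,hhns} for single equations and \cite{dkn,enualart} for systems. Vanishing coefficients are allowed in \cite{muellernualart,chn}, which concern one scalar heat equation and use the positivity of its linearization. Sanz-Sol\'e and S\"u\ss\ \cite{sanzsuess}, whose paper is our starting point, obtain Varadhan estimates for $m=k=1$ and $\inf|\sigma|>0$.

H\"ormander theorems are available in two neighbouring settings. The first is that of hyperbolic equations in the plane driven by a Brownian sheet. There Nualart and Sanz-Sol\'e \cite{nualartsanz} found, by two-parameter stochastic calculus, that iterated covariant derivatives at the initial point can replace Lie brackets; see also \cite{torrecilla}. The Varadhan estimates of \cite{leandrerusso} for such equations are for the elliptic case. The second is that of evolution equations driven by finitely many Brownian motions \cite{baudointeichmann,bakhtinmattingly,hairermattingly,gerasimovics}, where brackets are taken in function space. We do not know of a H\"ormander theorem for systems of heat equations with multiplicative space-time white or Riesz-correlated noise, nor for wave systems with such noise in dimension two or three. The classical proof does not carry over: in general $t\mapsto u^\eps(t,x)$ is not a semimartingale, and the linearized heat flow cannot be inverted.

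We make two contributions. The first is a H\"ormander theorem for \eqref{spde}, together with a converse (Theorems \ref{thm:smooth} and \ref{thm:converse}). For a diffusion, the obstruction to a density is an invariant submanifold. The Laplacian averages values of the solution at different points, and as a result only \emph{affine} subspaces remain as obstructions. For example, $m$ parabolic Anderson models with different coupling constants, all driven by one and the same white noise, have a smooth joint density on the positive orthant, whereas the corresponding diffusion lives on a curve.

The second contribution is Varadhan's formula under this condition (Theorem \ref{thm:varadhan}). It holds on a dense open set, and an example shows that it need not hold everywhere.

Our condition is of the strong type: it involves only the $\sigma_j$, and the conclusions hold for every drift. We do not treat densities whose existence depends on the drift. An example shows that simply admitting brackets with $b$ gives a false statement.

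The proof of smoothness does not use a Norris lemma. We show that the derivative of a Wiener functional is very unlikely to be small if some higher derivative contains a large, nearly diagonal block. The tool is a repeated Cauchy--Schwarz inequality, borrowed from the theory of polynomials in independent variables \cite{ctv}. For functionals in a Wiener chaos, a related link between the Hessian and negative moments is used in \cite{hmp}. We produce the diagonal block by differentiating along many small, well separated groups of test functions placed just before the point of observation. Expansions near the final time also underlie the first-order H\"ormander criterion of \cite{ballycaramellino}.

The paper is organized as follows. Section \ref{sec:2} contains the hypotheses and the statements. Section \ref{sec:3} proves the H\"ormander theorem and its converse. Section \ref{sec:4} proves the upper and lower logarithmic estimates and then compares them. Section \ref{sec:5} gives examples. The Appendix collects estimates on the solution which do not depend on any nondegeneracy.

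\section{Preliminaries and statement of the main results}\label{sec:2}

Write $\caF f(\xi)=\int\e^{-\ii\xi\cdot y}f(y)\intd y$. The spatial covariance of each noise is a nonnegative, nonnegative definite tempered measure with spectral measure $\mu$. Let $\caH$ be the completion of the Schwartz space under $\|f\|_\caH^2=\int|\caF f|^2\intd\mu$, and let $\caH_T=L^2([0,T];\caH^k)$. Then $F=(F^1,\dots,F^k)$ is an isonormal process on $\caH_T$, which we realize on an abstract Wiener space. We follow \cite{dalang,nualartquer} for stochastic integrals and \cite{nualart} for Malliavin calculus. The Malliavin derivative is $D$, the Fr\'echet derivative on $\caH_T$ is $\bar D$, and $f^{(i)}$ is the $i$-th derivative of a function on a Euclidean space. The symbol $\|\cdot\|_p$ stands for the $L^p(\Omega)$ norm, also for Hilbert-valued variables. We put $[n]=\{1,\dots,n\}$.

The following hypotheses are in force throughout.

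\begin{enumerate}[label=\bfseries (A\arabic{enumi}),ref=\bfseries (A\arabic{enumi})]
\item\label{A1} Either $L=\partial_t-\Delta$ and $d\ge1$, or $L=\partial_t^2-\Delta$ and $d\in\{1,2,3\}$. We set $\nu=1$ in the first case and $\nu=2$ in the second.
\item\label{A2} $\mu(\intd\xi)=\mathfrak m(\xi)\intd\xi$, and for some $c,C,M>0$,
\[ c(1+|\xi|)^{-M}\le\mathfrak m(\xi)\le C|\xi|^{\beta-d}, \]
where $0<\beta<2\wedge d$, or $\beta=d=1$.
\item\label{A3} The contribution $w:[0,T]\times\Rd\to\R^m$ of the initial data is deterministic, bounded and uniformly H\"older continuous.
\item\label{A4} The maps $\sigma_j,b:\R^m\to\R^m$ are $\caC^\infty$, and their derivatives of each positive order are bounded.
\end{enumerate}
Hypothesis \ref{A2} covers Riesz covariances $|x|^{-\beta}$, the exponential covariance, and space-time white noise in dimension one.

The fundamental solution $\Lambda(s)$, $s>0$, is a nonnegative measure of mass $s^{\nu-1}$. Its Fourier transform is $\e^{-s|\xi|^2}$ or $\sin(s|\xi|)/|\xi|$. We set $\Lambda(s)=0$ for $s\le0$ and write $\Lambda*f$ for convolution in space and time. For $\eps\in[0,1]$, $h\in\caH_T$ and predictable fields $Z=(Z_1,\dots,Z_k)$ and $Z'$, let
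\begin{align*}
 \caI^{\eps,h}(Z,Z')(t,x)={}&\eps\sum_j\int_0^t\!\!\int_\Rd\Lambda(t-s,x-y)Z_j(s,y)F^j(\intd s,\intd y)\\
 &+\langle\Lambda(t-\cdot,x-\cdot)Z,h\rangle_{\caH_T}+\Lambda*Z'(t,x).
\end{align*}
We denote by $u^{\eps,h}$ the solution of
\begin{equation}\label{mild}
 u=w+\caI^{\eps,h}(\sigma(u),b(u)).
\end{equation}
Thus $u^\eps=u^{\eps,0}$ is the mild solution of \eqref{spde}, $u^{\eps,h}(\omega)=u^\eps(\omega+h/\eps)$ for $\eps>0$, and $u^{0,h}$ is deterministic.

By \ref{A2}, the squared $\caH$-norm of a signed measure is at most a constant times the Riesz $\beta$-energy of its total variation. If $\beta=d=1$, the energy is to be read as the squared $L^2$ norm. The energy of $\Lambda(s)$ is at most $Cs^{-\beta/2}$ for $s\le T$. Hence the inequalities of Burkholder, Minkowski and Cauchy--Schwarz give, for $p\ge2$ and $\|h\|\le B$,
\begin{equation}\label{basic}
 \|\caI^{\eps,h}(Z,Z')(t,x)\|_p^2\le C_{p,B}\int_0^t(t-s)^{-\beta/2}\sup_y\big(\|Z(s,y)\|_p^2+\|Z'(s,y)\|_p^2\big)\intd s.
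\end{equation}
This also holds for Hilbert-valued fields. By Gronwall's lemma we always mean the version for integrable kernels \cite[Lemma 15]{dalang}.

Fix distinct points $z_a=(t_a,x_a)\in(0,T]\times\Rd$, $a\in[q]$, with $t_1\le\dots\le t_q$. Put $\ell=mq$ and
\[ X^{\eps,h}=(u^{\eps,h}(z_1),\dots,u^{\eps,h}(z_q))\in\R^\ell,\qquad X^\eps=X^{\eps,0},\qquad\Phi(h)=X^{0,h}. \]
Let $\gamma^\eps$ be the Malliavin matrix of $X^\eps$. We call $h$ \emph{regular} if $\bar D\Phi(h):\caH_T\to\R^\ell$ is onto, and we define
\begin{align*}
 I(y)&=\inf\{\tfrac12\|h\|^2:\Phi(h)=y\},\\
 \Ireg(y)&=\inf\{\tfrac12\|h\|^2:\Phi(h)=y,\ h\text{ regular}\}.
\end{align*}
The next proposition gathers facts of a standard nature; see the Appendix.

\begin{prop}\label{prop:standard}
Equation \eqref{mild} has a unique solution with uniformly bounded second moments. There is $\kappa\in(0,\frac{2-\beta}4]$ such that the following holds for all $p\ge2$ and $n\ge1$, with constants uniform in $\eps\in[0,1]$, $\|h\|\le B$ and $z,z'\in[0,T]\times\Rd$.
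\begin{enumerate}[label=(\alph{enumi})]
\item $\|u^{\eps,h}(z)\|_p\le C$, \ $\|u^{\eps,h}(z)-u^{0,h}(z)\|_p\le C\eps$, and
\[ \|u^{\eps,h}(z)-u^{\eps,h}(z')\|_p\le C|z-z'|^\kappa. \]
\item $u^{\eps,h}(z)\in\D^\infty$ and $\|D^nu^{\eps,h}(z)\|_p\le C\eps^n$. The map $h\mapsto u^{0,h}(z)$ is $\caC^\infty$.
\item $\eps^{-1}(X^{\eps,h}-\Phi(h))\to F(\bar D\Phi(h))$ in $\D^\infty$ as $\eps\downarrow0$.
\item $\Phi$ is sequentially weakly continuous, and $(X^\eps)$ satisfies a large deviation principle with speed $\eps^{-2}$ and good rate function $I$.
\end{enumerate}
\end{prop}

We now introduce the nondegeneracy condition. For $v\in\R^m$, let $E(v)$ be the smallest linear subspace $E\subset\R^m$ such that
\begin{equation}\label{defE}
 \sigma_j(v)\in E\quad\text{and}\quad\sigma_j^{(i)}(v)[E,\dots,E]\subset E\qquad\text{for all }j\in[k],\ i\ge1.
\end{equation}
In other words, $v+E(v)$ is the smallest affine subspace through $v$ to which all the $\sigma_j$ are tangent to infinite order at $v$. Set
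\[ \caO=\{v\in\R^m:E(v)=\R^m\}. \]
By the Leibniz rule, the class of vector fields satisfying \eqref{defE} for given $v$ and $E$ is stable under $(U,V)\mapsto V^{(1)}U$. Therefore $E(v)$ contains the values at $v$ of all iterated covariant derivatives and all iterated Lie brackets of the $\sigma_j$.

The space $E(v)$ is spanned by the elementary differentials familiar from the theory of Butcher series \cite{butcher}. Let $\caT_n$ be the set of maps $\tau:[n-1]\to[n]$ with $\tau(l)>l$. We view $\tau$ as a tree with root $n$, in which $\tau(l)$ is the parent of $l$. Given $\bj\in[k]^n$, define recursively
\begin{equation}\label{trees}
 V_l=\sigma_{j_l}^{(i)}(v)[V_c:\tau(c)=l],\quad i=\#\tau^{-1}(l),\qquad\sigma_{\tau,\bj}(v)=V_n.
\end{equation}
For a leaf this means $V_l=\sigma_{j_l}(v)$. All these vectors lie in $E(v)$, and their span satisfies \eqref{defE}, because trees can be attached to a new root. So their span is $E(v)$. It follows that $\caO$ is open. Moreover, for each compact $Q\subset\caO$ there is an $n$ such that the trees with at most $n$ vertices span $\R^m$ at every point of $Q$. We call the least such $n$ the \emph{order} of $Q$. Ellipticity corresponds to $n=1$.

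\begin{thm}\label{thm:smooth}
For every $\eps\in(0,1]$, the restriction to $\caO^q$ of the law of $X^\eps$ has a $\caC^\infty$ density $p^\eps$. On compact subsets of $\caO^q$, the density and each of its derivatives are bounded by $C\eps^{-K}$ for some $C,K$. If $Q\subset\caO$ is compact of order $n$, then for all $p\ge1$ and $\delta>0$,
\begin{equation}\label{inverse}
 \big\|1_{\{X^\eps\in Q^q\}}(\gamma^\eps)^{-1}\big\|_p\le C_{p,\delta,Q}\,\eps^{-2n-\delta}.
\end{equation}
\end{thm}

The set $\caO$ cannot be enlarged in this statement.

\begin{thm}\label{thm:converse}
Let $v\notin\caO$, and take $b=0$, $w\equiv v$ and $q=1$. There is no neighbourhood of $v$ on which, for some $C,K$ and all small $\eps$, the law of $X^\eps$ has a density bounded by $C\eps^{-K}$. If the $\sigma_j$ are real analytic, this law is carried by the proper affine subspace $v+E(v)$.
\end{thm}

In the last main result we use the convention $\log0=-\infty$.

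\begin{thm}\label{thm:varadhan}
\begin{enumerate}[label=(\roman{enumi})]
\item For every $y\in\caO^q$,
\[ -\Ireg(y)\le\liminf_{\eps\downarrow0}\eps^2\log p^\eps(y)\le\limsup_{\eps\downarrow0}\eps^2\log p^\eps(y)\le-I(y). \]
\item There is a dense open set $\caO_*\subset\caO^q$ such that
\begin{equation}\label{limit}
 \lim_{\eps\downarrow0}\eps^2\log p^\eps(y)=-I(y),\qquad y\in\caO_*.
\end{equation}
The set $\caO_*\cap\{I<\infty\}$ is dense in $\caO^q\cap\{I<\infty\}$. Furthermore, $\caO_*$ contains every $(y_1,\dots,y_q)$ such that $\sigma_1(y_a),\dots,\sigma_k(y_a)$ span $\R^m$ for each $a$.
\end{enumerate}
\end{thm}

In Section \ref{sec:5} we shall see that \eqref{limit} can fail at a point, even if the Lie brackets of the $\sigma_j$ span $\R^m$ everywhere.

\section{Proof of the H\"ormander theorem}\label{sec:3}

We first prove a criterion for general Wiener functionals. We then approximate the higher derivatives of the solution by those of a deterministic system, and verify the criterion for that system.

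\subsection{A small ball estimate}

A multi-index $\bi=(i_1,\dots,i_n)\in[N]^n$ is called \emph{diagonal} if $i_1=\dots=i_n$.

\begin{prop}\label{prop:smallball}
Let $n,N\ge1$ and $\theta,\zeta\in(0,1)$. Let $G\in\D^\infty$ be real-valued, and let $h_l^i$, $l\in[n]$, $i\in[N]$, lie in the unit ball of $\caH_T$. Put $T_\bi=D^nG[h_1^{i_1},\dots,h_n^{i_n}]$. Let $A$ be the event on which
\[ \|DG\|\le(\theta^2\zeta)^n,\qquad|T_\bi|\ge\zeta\ \text{ for all diagonal }\bi,\qquad|T_\bi|\le\theta\zeta\ \text{ for all other }\bi. \]
Then
\[ \P(A)^{2^n}\le C_{n,N}\big(1+\|D^{n+1}G\|_{2N}^N\big)\,\theta^{N/n}. \]
\end{prop}

\begin{proof}
If $n=1$ then $A$ is empty, so let $n\ge2$. Constants in this proof depend only on $n$ and $N$. For $\|g\|\le nN$ and $Z\ge0$, the Cameron--Martin formula and the Cauchy--Schwarz inequality give
\begin{equation}\label{CM}
 \E[Z(\omega+g)]\le C\|Z\|_2,\qquad\P(A)^2\le C\,\P(\omega+g\in A).
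\end{equation}
Let $\delta=\theta^2\zeta$. For $a=(a_1,\dots,a_{n-1})$ with $a_l\in[0,1]^N$, set
\[ g(a)=\delta\sum_{l<n}\sum_{i\le N}a_{l,i}h_l^i. \]
Given two such points $a^0,a^1$ and $s\in[0,1]^{n-1}$, put $\alpha=a^1-a^0$ and define $a^s$ by $a^s_l=a_l^0+s_l\alpha_l$.

By \eqref{CM}, $\P(A)^2\le C\,\E\int1_A(\omega+g(a))\intd a$. We apply the Cauchy--Schwarz inequality $n-1$ times, duplicating the variable $a_l$ at the $l$-th step. This gives
\begin{equation}\label{box}
 \P(A)^{2^n}\le C\,\E\iint\prod_{s\in\{0,1\}^{n-1}}1_A(\omega+g(a^s))\,\intd a^0\intd a^1.
\end{equation}

For every $i\in[N]$ and almost every $(\omega,a^0,a^1)$, the fundamental theorem of calculus yields
\begin{multline}\label{differences}
 \sum_{s\in\{0,1\}^{n-1}}(-1)^{n-1-\sum s_l}\,DG[h_n^i](\omega+g(a^s))\\
 =\delta^{n-1}\sum_{\bi:\,i_n=i}\ \prod_{l<n}\alpha_{l,i_l}\int_{[0,1]^{n-1}}T_\bi(\omega+g(a^s))\intd s.
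\end{multline}
It also shows that the last integral differs from $T_\bi(\omega+g(a^0))$ by at most $nN\delta Z$, where
\[ Z=\int_{[0,1]^{n-1}}\int_0^1\|D^{n+1}G\|(\omega+g(a^{rs}))\,\intd r\,\intd s. \]
Indeed, both facts are clear for smooth cylindrical $G$, and they pass to the limit by \eqref{CM}. By Jensen's inequality, \eqref{CM} and Markov's inequality, the set $\{Z>1/\theta\}$ has measure at most $C\theta^N\|D^{n+1}G\|_{2N}^N$.

Suppose that $Z\le1/\theta$, so that $\delta Z\le\theta\zeta$, and that the integrand in \eqref{box} equals one. The left-hand side of \eqref{differences} is then at most $2^{n-1}\delta^n$ in absolute value. Isolating the diagonal term on the right-hand side, we get
\[ \zeta\prod_{l<n}|\alpha_{l,i}|\le2^{n-1}\delta+C\theta\zeta\le C\theta\zeta\qquad\text{for all }i\in[N]. \]
For a fixed $i$ this forces $\min_l|\alpha_{l,i}|\le C\theta^{1/(n-1)}$, which has measure at most $C\theta^{1/(n-1)}$ under $\intd a^0\intd a^1$. These $N$ conditions are independent. Inserting the two bounds in \eqref{box} proves the proposition.
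\end{proof}

The threshold $(\theta^2\zeta)^n$ does not depend on $N$, while the power of $\theta$ in the conclusion grows with $N$. This is what will give negative moments of all orders.

\subsection{Freezing the coefficients}

For $\varphi\in\caC_0^\infty((0,T)\times\Rd)$ and $j\in[k]$, let $h_{\varphi,j}\in\caH_T$ have $j$-th component with spatial Fourier transform $(2\pi)^{-d}\caF\varphi/\mathfrak m$, and other components zero. By \ref{A2} and Parseval's identity,
\begin{equation}\label{hphi}
\begin{gathered}
 \|h_{\varphi,j}\|^2\le C\iint|\caF\varphi(s)(\xi)|^2(1+|\xi|)^M\intd\xi\,\intd s,\\
 \langle\Lambda(t-\cdot,x-\cdot)Z,h_{\varphi,j}\rangle_{\caH_T}=\Lambda*(\varphi Z_j)(t,x).
\end{gathered}
\end{equation}

Fix a family $(\varphi_l,j_l)_{l\in[n]}$ and write $u=u^{\eps,h}$. For $\emptyset\ne S\subset[n]$ let
\[ u_S=\eps^{-|S|}D^{|S|}u[h_{\varphi_l,j_l}:l\in S]. \]
If $\eps=0$, we replace $\eps^{-|S|}D^{|S|}$ by $\bar D^{|S|}$. For a smooth $f$, set $[f]_\emptyset=f(u)$ and
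\[ [f]_S=\sum_{\pi\in\Pi(S)}f^{(|\pi|)}(u)[u_{S'}:S'\in\pi], \]
where $\Pi(S)$ is the set of partitions of $S$. Differentiation of \eqref{mild} gives
\begin{equation}\label{uS}
 u_S=\sum_{l\in S}\Lambda*\big(\varphi_l[\sigma_{j_l}]_{S\setminus\{l\}}\big)+\caI^{\eps,h}([\sigma]_S,[b]_S).
\end{equation}
For $v\in\R^m$, the \emph{frozen system} is the deterministic recursion
\begin{equation}\label{US}
 U_S^v=\sum_{l\in S}\Lambda*\Big(\varphi_l\sum_{\pi\in\Pi(S\setminus\{l\})}\sigma_{j_l}^{(|\pi|)}(v)[U^v_{S'}:S'\in\pi]\Big).
\end{equation}
When $S=\{l\}$, the inner sum is $\sigma_{j_l}(v)$. The recursion makes sense for any $\varphi_l\in\caC_0^\infty(\R\times\Rd)$. It contains no stochastic integral, so we may substitute an anticipating random variable for $v$.

\begin{lem}\label{lem:freeze}
Let $z=(t,x)\in(0,T]\times\Rd$ and $\rho\in(0,1]$. Suppose that each $\varphi_l$ is supported in $(0,t)\times\Rd$, within distance $\rho$ of $z$, and that $\sup\Lambda*|\varphi_l|\le C_0$. Then, for $p\ge2$ and $z'=(t',x')\in[0,T]\times\Rd$,
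\begin{enumerate}[label=(\roman{enumi})]
\item $\|u_S(z')\|_p\le C$;
\item $\|u_S(z')-U_S^{u(z)}(z')\|_p\le C\rho^\kappa$ if $t'\le t$;
\item $\|u_S(z')\|_p\le C_{z,z'}\,\rho^\kappa$ if $t'\le t$ and $z'\ne z$.
\end{enumerate}
The constants are uniform in $\rho$, $\eps\in[0,1]$ and $\|h\|\le B$. They depend on the family only through $n$ and $C_0$.
\end{lem}

\begin{proof}
We prove (i) and (ii) by induction on $|S|$. Since $\Lambda\ge0$, Minkowski's inequality gives
\begin{equation}\label{mink}
 \|\Lambda*(\varphi_lZ)(z')\|_p\le C_0\sup_{z''\in\supp\varphi_l}\|Z(z'')\|_p.
\end{equation}
So the first sum in \eqref{uS} is bounded in every $L^p$, by the induction hypothesis. Also $[\sigma]_S$ is the sum of $\sigma^{(1)}(u)u_S$ and of terms involving only proper subsets of $S$, and the same is true for $b$. Now \eqref{basic} and Gronwall's lemma give (i). In the same way, \eqref{US} gives $\sup|U_S^v|\le C(1+|v|)^{|S|}$.

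By adaptedness, $[\sigma]_S$ and $[b]_S$ vanish before time $t-\rho$. Hence, by \eqref{basic} and (i), the last term in \eqref{uS} has $L^p$ norm at most $C\rho^{(2-\beta)/4}\le C\rho^\kappa$ at times $t'\le t$. On the support of $\varphi_l$ we have $\|u(z'')-u(z)\|_p\le C\rho^\kappa$. Since $\sigma_j$ and all its derivatives are Lipschitz, H\"older's inequality, the induction hypothesis and \eqref{mink} show that the first sum in \eqref{uS} differs from \eqref{US}, with $v=u(z)$, by at most $C\rho^\kappa$ in $L^p$. This proves (ii).

For (iii) we may assume by (i) that $\rho$ is small. We have
\[ |U_S^v(z')|\le C(1+|v|)^{|S|}\sum_l\Lambda*|\varphi_l|(z'). \]
The right-hand side vanishes for small $\rho$ if $t'<t$, and also in the wave case if $t'=t$. In the heat case with $t'=t$, a comparison of the two Gaussian kernels on $\supp\varphi_l$ gives $\Lambda*|\varphi_l|(z')\le\e^{-c/\rho}\Lambda*|\varphi_l|(z)\le C_0\e^{-c/\rho}$. Thus (iii) follows from (ii).
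\end{proof}

The frozen system is scale invariant. Given $z_*=(s_*,y_*)$, $z=(t,x)$ and $r>0$, put
\begin{equation}\label{scale}
 \tilde\varphi_l(s,y)=r^{-\nu}\varphi_l\Big(s_*+\frac{s-t}r,\ y_*+\frac{y-x}{r^{\nu/2}}\Big).
\end{equation}
By the homogeneity of $L$, we have $\sup\Lambda*|\tilde\varphi_l|=\sup\Lambda*|\varphi_l|$, and the value of $U_S^v$ at $z$ for the new family equals its value at $z_*$ for the old one.

\subsection{Analysis of the frozen system}

We call a family \emph{ordered} if the $\varphi_l$ are supported in disjoint time intervals which follow each other in the order of the indices. For such a family, induction shows that $U_S^v$ vanishes before the interval with index $\max S$, and that only $l=\max S$ contributes to \eqref{US}. Iterating \eqref{US}, we obtain
\begin{equation}\label{expansion}
 U_{[n]}^v=\sum_{\tau\in\caT_n}\sigma_{\tau,\bj}(v)\,\Lambda*f_\tau.
\end{equation}
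Here $f_\tau=f_n\in\caC_0^\infty$ is defined by the recursion
\begin{equation}\label{ftau}
 f_l=\varphi_l\prod_{c:\,\tau(c)=l}\Lambda*f_c.
\end{equation}
The next lemma says that different trees cannot cancel each other. It is here that the space variable plays its role.

\begin{lem}\label{lem:independent}
Let $(c_\tau)_{\tau\in\caT_n}$ be real numbers such that $\sum_\tau c_\tau\int_{\R\times\Rd}f_\tau=0$ for every ordered family. Then all $c_\tau$ vanish.
\end{lem}

\begin{proof}
In this proof $\zeta_l=(s_l,y_l)$ denotes a point of $\R\times\Rd$, and $\Lambda(\zeta-\intd\zeta')$ is the measure $\varphi\mapsto\Lambda*\varphi(\zeta)$. We have $\int f_\tau=\int\prod_l\varphi_l(\zeta_l)\,\intd K_\tau$, where $K_\tau$ is the Radon measure
\[ K_\tau=\intd\zeta_n\prod_{l<n}\Lambda(\zeta_{\tau(l)}-\intd\zeta_l). \]
Products of test functions determine a Radon measure on a product of open sets. So the hypothesis is equivalent to $\sum c_\tau K_\tau=0$ on $\{s_1<\dots<s_n\}$.

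We use induction on $n$, the case $n=1$ being trivial. The vertex $1$ is always a leaf. Hence $K_\tau=K_{\tau'}(\intd\zeta')\Lambda(\zeta_{\tau(1)}-\intd\zeta_1)$, where $\zeta'=(\zeta_2,\dots,\zeta_n)$ and $\tau'$ is the tree with this leaf removed. For $2\le a\le n$ put $N_a=\sum_{\tau(1)=a}c_\tau K_{\tau'}$. By the induction hypothesis, it suffices to show that each $N_a$ vanishes on $\{s_2<\dots<s_n\}$.

Let $\eta_a$ be the density of $N_a$ with respect to $K=\sum_{\tau'}K_{\tau'}$. For each rational time, we test in $\zeta_1$ against a countable dense set of functions supported before that time. We find that, for $K$-almost every $\zeta'$ with $s_2<\dots<s_n$, the measure $\sum_a\eta_a(\zeta')\Lambda(\zeta_a-\intd\zeta_1)$ vanishes on $\{s_1<s_2\}$. Fix such a $\zeta'$. Taking Fourier transforms in space gives
\[ \sum_{a=2}^n\eta_a\,\e^{-\ii\xi\cdot y_a}\,\caF\Lambda(s_a-s)(\xi)=0,\qquad s<s_2,\ \xi\in\Rd. \]

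In the heat case the terms have different Gaussian rates of decay in $\xi$, so all $\eta_a$ vanish. In the wave case we take the coefficient of $\e^{-\ii s|\xi|}$ and put $\xi=re$, with $|e|=1$. This gives
\[ \sum_{a=2}^n\eta_a\,\e^{\ii r(s_a-e\cdot y_a)}=0,\qquad r>0. \]
It is enough to choose $e$ so that the numbers $s_a-e\cdot y_a$ are distinct. If $d\ge2$, almost every $e$ will do, because the $s_a$ are distinct. If $d=1$, then $K$ is absolutely continuous, so $e=1$ will do for $K$-almost every $\zeta'$.
\end{proof}

We can now construct the diagonal block. Its entries come from distant copies of one ordered family, all of which influence the same later point.

\begin{lem}\label{lem:diagonal}
Let $Q\subset\caO$ be compact of order $n$. There is a finite collection of ordered families, of lengths at most $n$ and supported in $(0,1)\times\{|y|<1\}$, with the following property. Let $N\ge1$, $R\ge R_0(N)$, $v\in Q$, and let $\lambda\in\R^m$ be a unit vector. Then there are a family $(\varphi_l,j_l)_{l\in[n']}$ in the collection and points $y_1,\dots,y_N$ with $|y_i|\le2R$ such that
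\[ |\lambda\cdot U_\bi^v|\ge2R^{-d-1}\ \text{ for diagonal }\bi\in[N]^{n'},\qquad|U_\bi^v|\le R^{-d-3}\ \text{ for all other }\bi. \]
Here $\varphi_l^i(s,y)=\varphi_l(s,y+y_i)$, and $U_\bi^v$ is the value $U_{[n']}^v(R,0)$ for the family $(\varphi_l^{i_l},j_l)_{l\in[n']}$. Moreover, $\sup\Lambda*|\varphi_l^i|\le C_0$, where $C_0$ depends only on the collection.
\end{lem}

\begin{proof}
For an ordered family put $f^v=\sum_\tau\sigma_{\tau,\bj}(v)f_\tau$. Given $(v,\lambda)$, some tree with at most $n$ vertices satisfies $\lambda\cdot\sigma_{\tau,\bj}(v)\ne0$. By Lemma \ref{lem:independent}, there is an ordered family with $\int\lambda\cdot f^v\ne0$. The transformation \eqref{scale} multiplies this integral by a positive number, so we may place the supports as stated. By compactness, there are finitely many families and a $c_0>0$ such that, for each $(v,\lambda)$, one of them satisfies $|\int\lambda\cdot f^v|\ge c_0$. Fix that family.

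For $f\in\caC_0^\infty(\Rd)$, the spatial convolution of $\Lambda(s)$ with $f$ is bounded uniformly in $s>0$. In the wave case, it is bounded by $\|f\|_{L^1}$ if $d=1$ and by $\int|\caF f(\xi)||\xi|^{-1}\intd\xi$ if $d=2,3$. Dominating $|\varphi_l|$ by a smooth function gives the constant $C_0$.

In the heat case the same convolution is $O(s^{-d/2})$. Therefore, in both cases, $U=\Lambda*f^v$ satisfies, as $R\to\infty$ and uniformly in $v\in Q$,
\begin{gather*}
 \sup_y|U(R,y)|\le CR^{\nu-3/2},\qquad\int_{|y|>2R}|U(R,y)|\intd y\to0,\\
 \int_\Rd U(R,y)\intd y=\iint(R-s)^{\nu-1}f^v(s,y)\,\intd y\,\intd s=R^{\nu-1}\Big(\int f^v+O(R^{-1})\Big).
\end{gather*}
Let $Y=\{|y|\le2R:|\lambda\cdot U(R,y)|\ge2R^{-d-1}\}$. For large $R$ the three relations give
\[ \tfrac12c_0R^{\nu-1}\le o(1)+CR^{-1}+C|Y|R^{\nu-3/2}, \]
and so $|Y|\ge cR^{1/2}$. On the other hand, $N$ balls of radius $R^{1/(4d)}$ have total volume at most $CNR^{1/4}$. Hence, for $R\ge R_0(N)$, we can choose $y_1,\dots,y_N\in Y$ at mutual distances at least $R^{1/(4d)}$. Since $U^v_{(i,\dots,i)}=U(R,y_i)$, the diagonal bound follows.

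Now suppose that $\bi$ is not diagonal. The family $(\varphi_l^{i_l})_l$ is still ordered, so \eqref{expansion} applies. Every tree has an edge $l=\tau(c)$ with $i_l\ne i_c$. In \eqref{ftau}, the function $f_c$ is bounded by a constant and supported in $\supp\varphi_c^{i_c}$. This set is at spatial distance at least $R^{1/(4d)}-2$ from $\supp\varphi_l^{i_l}$, and all times lie in $(0,1)$. Thus $\varphi_l^{i_l}\,\Lambda*f_c$ vanishes in the wave case, and is at most $C\exp(-cR^{1/(2d)})$ in the heat case. The bound propagates to the root through \eqref{ftau}, and then to $\Lambda*f_\tau$. This proves the off-diagonal estimate.
\end{proof}

\subsection{The Malliavin matrix and the density}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Let $Q\subset\caO$ be compact of order $n$.

\emph{Step 1.} We show that there is a $K$ such that, for all $p\ge1$,
\begin{equation}\label{fixed}
 \P\big\{\|D(\lambda\cdot X^\eps)\|\le\eps^nR^{-K},\ |X^\eps-v|\le R^{-d-3}\big\}\le C_pR^{-p},
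\end{equation}
uniformly in $R\ge1$, $\eps\in(0,1]$, $v=(v_1,\dots,v_q)\in Q^q$ and unit vectors $\lambda=(\lambda_1,\dots,\lambda_q)\in\R^\ell$.

Fix $p$ and an integer $N\ge pn2^n$. We may assume that $R$ is large, depending on $N$. Put $\vartheta=R^{-d-3}$ and choose $a\in[q]$ which maximizes $\vartheta^{-a}|\lambda_a|$. Then
\begin{equation}\label{lambda}
 |\lambda_c|\le\vartheta|\lambda_a|\quad\text{for }c>a,\qquad|\lambda_a|\ge q^{-1/2}\vartheta^{q-1}\ge\vartheta^q.
\end{equation}
Apply Lemma \ref{lem:diagonal} to $v_a$ and $\hat\lambda=\lambda_a/|\lambda_a|$. Transform the resulting functions $\varphi_l^i$ by \eqref{scale}, with
\[ z_*=(R,0),\qquad z=z_a,\qquad r=(\rho/4R)^2,\qquad\rho=\vartheta^{(q+1)/\kappa}. \]
The functions $\tilde\varphi_l^i$ are supported in $(0,t_a)\times\Rd$, within distance $4Rr^{1/2}=\rho$ of $z_a$. So Lemma \ref{lem:freeze} applies to each family $(\tilde\varphi_l^{i_l},j_l)_l$.

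The bound in \eqref{hphi} is invariant under translations, and under \eqref{scale} it grows at most like a power of $1/r$. Hence there is a $K_1>0$, \emph{independent of $N$}, such that the vectors
\[ h_l^i=R^{-K_1}h_{\tilde\varphi_l^i,j_l} \]
lie in the unit ball of $\caH_T$.

Let $G=\eps^{-n'}\lambda\cdot X^\eps$ and $T_\bi=D^{n'}G[h_1^{i_1},\dots,h_{n'}^{i_{n'}}]$. By Proposition \ref{prop:standard}(b), $\|D^{n'+1}G\|_{2N}\le C$. Writing $u_{[n']}$ for the derivative along the family $(\tilde\varphi_l^{i_l},j_l)_l$, we have
\[ \frac{R^{n'K_1}}{|\lambda_a|}T_\bi=\sum_{c=1}^q\frac{\lambda_c}{|\lambda_a|}\cdot u_{[n']}(z_c)=\hat\lambda\cdot U_\bi^{u^\eps(z_a)}+\mathcal E_\bi,\qquad\|\mathcal E_\bi\|_p\le C\vartheta. \]
The error bound follows from \eqref{lambda} and Lemma \ref{lem:freeze}: use part (i) for $c>a$, part (ii) for $c=a$ and part (iii) for $c<a$.

Outside an event of probability at most $CR^{-p}$, all $|\mathcal E_\bi|$ are at most $R\vartheta/2$. If $|X^\eps-v|\le\vartheta$, then \eqref{expansion} gives $|U_\bi^{u^\eps(z_a)}-U_\bi^{v_a}|\le C\vartheta$. When both conditions hold and $R$ is large, Lemma \ref{lem:diagonal} shows that $|T_\bi|\ge\zeta$ for diagonal $\bi$ and $|T_\bi|\le\theta\zeta$ otherwise, with
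\[ \zeta=|\lambda_a|R^{-n'K_1-d-1},\qquad\theta=R^{-1}. \]
By \eqref{lambda}, $(\theta^2\zeta)^{n'}\ge R^{-K}$ for $K=n(nK_1+(q+1)(d+3))$, which does not depend on $N$. Since $n'\le n$, we have $\|DG\|\le R^{-K}$ on the event in \eqref{fixed}. Proposition \ref{prop:smallball} now bounds the probability of that event by $CR^{-p}+CR^{-N/(n2^n)}$. This proves \eqref{fixed}.

\emph{Step 2.} Let $\varsigma=\inf_{|\lambda|=1}\|D(\lambda\cdot X^\eps)\|$, so that $\varsigma^2$ is the least eigenvalue of $\gamma^\eps$. Take a net of mesh $R^{-d-3}$ in $Q^q$ and a net of mesh $\frac12\eps^nR^{-K-1}$ in the unit sphere. The number of pairs is at most $C\eps^{-n\ell}R^{(K+d+4)\ell}$.

If $X^\eps\in Q^q$, $\varsigma\le\frac12\eps^nR^{-K}$ and $\|DX^\eps\|\le R$, then the event in \eqref{fixed} occurs for one of these pairs. Since $p$ is arbitrary in \eqref{fixed} and $\|DX^\eps\|$ has bounded moments, we obtain
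\[ \P\{X^\eps\in Q^q,\ \varsigma\le\tfrac12\eps^nR^{-K}\}\le C_p\,\eps^{-n\ell}R^{-p},\qquad R\ge1,\ p\ge1. \]
Integrating this tail gives $\|1_{\{X^\eps\in Q^q\}}\varsigma^{-1}\|_{p'}\le C_{p'}\eps^{-n-n\ell/p'}$ for every $p'\ge1$. The choice $p'\ge\max(2p,2n\ell/\delta)$ yields \eqref{inverse}.

\emph{Step 3.} Let $\chi\in\caC_0^\infty(\caO^q)$. By \eqref{inverse} and dominated convergence, $\chi(X^\eps)(\det\gamma^\eps+\delta)^{-i}$ converges in $\D^\infty$ as $\delta\downarrow0$, for every $i\ge1$. Each Sobolev norm of the limit is at most a constant times a power of $1/\eps$. The usual integration by parts \cite[Section 2.1]{nualart} therefore gives, for each multi-index $\alpha$ and each $f\in\caC_b^\infty$,
\[ \E[\partial^\alpha f(X^\eps)\chi(X^\eps)]=\E[f(X^\eps)H_\alpha]. \]
Here $H_\alpha$ is a finite sum of terms $\partial^{\alpha'}\chi(X^\eps)(\det\gamma^\eps)^{-i}Z$, with $Z$ bounded in $\D^\infty$ uniformly in $\eps$. So $H_\alpha$ vanishes unless $X^\eps\in\supp\chi$, and $\|H_\alpha\|_p\le C_p\eps^{-K_\alpha}$.

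Taking $f(y)=\e^{\ii\xi\cdot y}$, we see that the law of $X^\eps$ multiplied by $\chi$ has a rapidly decreasing Fourier transform, with bounds polynomial in $1/\eps$. Fourier inversion completes the proof.
\end{proof}

We record a consequence of Step 3. With $\alpha=(1,\dots,1)$ we get $\chi(y)p^\eps(y)=(-1)^\ell\E[1_{\{X^\eps\le y\}}H_\alpha]$, where the inequality is taken coordinatewise. This holds for almost every $y$, and then for every $y$ by right-continuity. Hence, if $\chi(y)=1$ and $p>1$,
\begin{equation}\label{pointwise}
 p^\eps(y)\le C_p\,\eps^{-K_\alpha}\,\P\{X^\eps\in\supp\chi,\ X^\eps\le y\}^{1-1/p}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Let $P\ne0$ be the orthogonal projection onto $E(v)^\perp$. By \eqref{defE}, all Taylor coefficients at $0$ of the map $E(v)\ni y\mapsto P\sigma_j(v+y)$ vanish. With \ref{A4}, this gives, for every $n\ge1$,
\begin{equation}\label{flat}
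 |P\sigma_j(v+y)|\le C|Py|+C_n|y|^n,\qquad y\in\R^m.
\end{equation}
Here $u^{0,0}\equiv v$, so $\|u^\eps(z)-v\|_p\le C\eps$. Apply $P$ to \eqref{mild}. By \eqref{basic}, \eqref{flat} and Gronwall's lemma, $\|P(X^\eps-v)\|_2\le C_n\eps^n$.

Thus, for any bounded neighbourhood $V$ of $v$, the set $V\cap\{|P(y-v)|\le\eps^{n-1}\}$ has probability tending to one, while its volume is $O(\eps^{n-1})$. As $n$ is arbitrary, the first assertion follows. In the analytic case \eqref{flat} holds with $C_n=0$, and the same argument gives $P(X^\eps-v)=0$.
\end{proof}

\section{Proof of the logarithmic estimates}\label{sec:4}

Once Theorem \ref{thm:smooth} is available, the two bounds in Theorem \ref{thm:varadhan}(i) follow from a localized form of the method of \cite{leandre1,leandre2}, which is also the one used in \cite{sanzsuess}. In \cite{sanzsuess} ellipticity makes every control regular. Here the comparison of $I$ with $\Ireg$ needs a separate argument.

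\subsection{Upper bound}

Let $y\in\caO^q$, and choose $\chi$ in \eqref{pointwise} with support in a small ball around $y$. The large deviation principle gives
\[ \limsup_{\eps\downarrow0}\eps^2\log p^\eps(y)\le-(1-1/p)\inf_{\supp\chi}I. \]
Let $p\to\infty$ and shrink the ball. Since $I$ is lower semicontinuous, the right-hand side tends to $-I(y)$.

\subsection{Lower bound}

Let $h$ be regular, with $\Phi(h)=y\in\caO^q$. By Proposition \ref{prop:standard}(c), $G^\eps=(X^{\eps,h}-y)/\eps$ converges in $\D^\infty$ to a centred Gaussian vector $G^0$. Its Malliavin matrix $\Gamma^\eps$ converges to the covariance $\Gamma^0$ of $G^0$, which is invertible.

Choose a smooth compactly supported function $\chi$ with values in $[0,1]$, equal to one near $(\Gamma^0,0)$ and supported in $\{\det\Gamma>\frac12\det\Gamma^0\}\times[-1,1]$. Consider the measures
\[ f\mapsto\E[f(G^\eps)\chi(\Gamma^\eps,F(h))],\qquad\eps\in[0,1]. \]
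By integration by parts, their Fourier transforms are at most $C(1+|\xi|)^{-\ell-1}$, uniformly in $\eps$. These transforms converge pointwise as $\eps\downarrow0$. So the measures have continuous densities $g^\eps$, and $g^\eps(0)\to g^0(0)$. Given $G^0=0$, the variable $F(h)$ is centred Gaussian, possibly degenerate. Hence $g^0(0)>0$.

The Cameron--Martin formula reads
\[ \E f(X^\eps)=\E\Big[f(y+\eps G^\eps)\exp\Big(-\frac{F(h)}\eps-\frac{\|h\|^2}{2\eps^2}\Big)\Big]. \]
Inserting the factor $\chi(\Gamma^\eps,F(h))$ and letting $f\ge0$ approximate the Dirac mass at $y$, we obtain
\[ p^\eps(y)\ge\eps^{-\ell}g^\eps(0)\exp\Big(-\frac1\eps-\frac{\|h\|^2}{2\eps^2}\Big). \]
Optimizing over $h$ completes the proof of Theorem \ref{thm:varadhan}(i).

\subsection{Comparison of the two bounds}

\begin{lem}\label{lem:dense}
Regular points are dense in $\Phi^{-1}(\caO^q)$. If $\Phi(h)=(y_1,\dots,y_q)$ and $\sigma_1(y_a),\dots,\sigma_k(y_a)$ span $\R^m$ for each $a$, then $h$ is regular.
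\end{lem}

\begin{proof}
Let $\Phi_a(h)=(u^{0,h}(z_1),\dots,u^{0,h}(z_a))$, and let $\mathcal U\subset\Phi^{-1}(\caO^q)$ be open and nonempty. We show by induction on $a$ that $\Phi_a$ is a submersion on a nonempty open subset of $\mathcal U$. After shrinking $\mathcal U$, we may assume that $\Phi_{a-1}$ is a submersion on $\mathcal U$ (there is no condition if $a=1$), and that $\bar D\Phi_a$ has constant rank there.

Suppose that this rank is less than $am$, and fix $h\in\mathcal U$. By the constant rank theorem, there is a smooth function $\psi$ with nonzero gradient at $\Phi_a(h)$ such that $\psi\circ\Phi_a=0$ near $h$. Put
\[ v=u^{0,h}(z_a),\qquad\psi_0=\psi(\Phi_{a-1}(h),\cdot),\qquad\lambda=\nabla\psi_0(v). \]
Then $\lambda\ne0$, because $\Phi_{a-1}$ is a submersion.

Take an ordered family of any length $n$, and a point $z_*$ later than its supports. Transform the family by \eqref{scale} with $z=z_a$, differentiate the identity $\psi\circ\Phi_a=0$ at $h$ in the $n$ resulting directions, and let $r\downarrow0$. By Lemma \ref{lem:freeze} with $\eps=0$, we have $u_S(z_c)\to0$ for $c<a$ and $u_S(z_a)\to U_S^v(z_*)$. Therefore
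\[ \sum_{\pi\in\Pi([n])}\psi_0^{(|\pi|)}(v)[U_S^v(z_*):S\in\pi]=0. \]
Integrate this identity against a test function $\varphi_{n+1}(z_*)$ with later support. By \eqref{expansion}, we get $\sum_{\tau\in\caT_{n+1}}c_\tau\int f_\tau=0$, where $c_\tau$ is given by \eqref{trees} with $\psi_0$ in place of the vector field at the root.

By Lemma \ref{lem:independent}, every $c_\tau$ vanishes. The trees whose root has a single child then give $\lambda\cdot\sigma_{\tau',\bj}(v)=0$ for all $\tau'\in\caT_n$. Since $n$ and $\bj$ are arbitrary, $\lambda\perp E(v)$. This contradicts $v\in\caO$, and the first assertion is proved.

For the second, suppose that $\lambda\cdot\bar D\Phi(h)=0$ with $\lambda\in\R^\ell\setminus\{0\}$. Let $a$ be the last index with $\lambda_a\ne0$. The same limit, with $n=1$ and $\Lambda*\varphi_1(z_*)=1$, gives $\lambda_a\cdot\sigma_j(y_a)=0$ for all $j$, a contradiction.
\end{proof}

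The rest of the argument adapts to our setting the ideas of Agrachev \cite{agrachev} and of Barilari and Boarotto \cite{barilari} for finite-dimensional control systems. Their exponential map is replaced by a Fredholm reduction.

\begin{lem}\label{lem:sard}
Let $\mathcal Z$ be the set of values $\Phi(h)$, where $h$ is not regular and $h=\bar D\Phi(h)^*\lambda$ for some $\lambda\in\R^\ell$. Then $\mathcal Z$ has Lebesgue measure zero.
\end{lem}

\begin{proof}
Let $e_i\to0$ weakly in $\caH_T$. For fixed $s$, the quantity $\Phi(h+se_i)+\Phi(h-se_i)-2\Phi(h)$ tends to zero as $i\to\infty$. It equals $s^2\bar D^2\Phi(h)[e_i,e_i]+o(s^2)$, uniformly in $i$. Hence $\bar D^2\Phi(h)[e_i,e_i]\to0$, and the self-adjoint operators $\lambda\cdot\bar D^2\Phi(h)$ are compact.

It follows that the smooth map $\Psi(h,\lambda)=h-\bar D\Phi(h)^*\lambda$ has a Fredholm derivative at every point. Fix a zero of $\Psi$, and let $P$ be the projection onto the range of the derivative there. Near this zero, $\{P\Psi=0\}$ is a smooth finite-dimensional manifold containing $\{\Psi=0\}$. Its points with $h$ not regular are critical for the restriction of $(h,\lambda)\mapsto\Phi(h)$. By Sard's theorem their image is a null set. By separability, countably many such neighbourhoods cover $\{\Psi=0\}$.
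\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:varadhan}(ii)]
Let $\caO_*$ be the interior of $\caO^q\cap\{I=\Ireg\}$. Then \eqref{limit} follows from part (i). The elliptic points form an open set, so they belong to $\caO_*$ by Lemma \ref{lem:dense}.

Call $h$ a \emph{minimizer at $y$} if $\Phi(h)=y$ and $\frac12\|h\|^2=I(y)$. Its \emph{rank} is the rank of $\bar D\Phi(h)$. Since $\Phi$ is weakly continuous, minimizers exist whenever $I(y)<\infty$. We shall use two observations.
\begin{enumerate}[label=(P\arabic{enumi})]
\item If $y_i\to y$ and $I(y_i)\to I(y)<\infty$, then any sequence of minimizers at $y_i$ has a subsequence converging strongly to a minimizer at $y$. Indeed, a weak limit point is mapped to $y$, so the norms converge.
\item If $y\in\caO^q$, $I(y)<\infty$ and $\delta>0$, then every neighbourhood of $y$ contains a nonempty open set on which $I<I(y)+\delta$. Indeed, by Lemma \ref{lem:dense} there are regular points arbitrarily close to a minimizer, and $\Phi$ is open near each of them.
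\end{enumerate}
By (P2), both density assertions follow if every nonempty open set $V\subset\caO^q$ meets $\caO_*$. This is clear if $I\equiv\infty$ on $V$. Otherwise, by (P2), we may shrink $V$ so that $I$ is bounded on it. Since $I$ is lower semicontinuous, the set $V_c$ of its continuity points in $V$ is dense in $V$, by Baire's theorem.

Let $r(y)$ be the least rank of a minimizer at $y$. Choose $y_0\in V_c$ at which $r$ attains its maximum $r_0$ over $V_c$. By (P1) and the continuity of $I$ at $y_0$, there are an open neighbourhood $V_0\subset V$ of $y_0$ and a $c>0$ with the following property: for every minimizer $h$ at a point of $V_0$, the operator $\bar D\Phi(h)$ has at least $r_0$ singular values larger than $c$. If $r_0=\ell$, then $V_0\subset\caO_*$ and we are done. We assume $r_0<\ell$ and derive a contradiction.

First, every $y\in V_0$ has a minimizer of rank exactly $r_0$. Indeed, (P2) and lower semicontinuity provide $y_i\in V_c$ with $y_i\to y$ and $I(y_i)\to I(y)$. Each $y_i$ has a minimizer of rank at most $r_0$. By (P1) so does $y$, and the rank cannot be smaller on $V_0$.

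Next, fix $y\in V_0$ and let $y_i$ minimize $y'\mapsto I(y')+i|y'-y|^2$ over $\R^\ell$. Then $y_i\to y$ and $I(y_i)\le I(y)$, so $I(y_i)\to I(y)$. For large $i$, choose a minimizer $h_i$ at $y_i$ of rank $r_0$. It minimizes $\frac12\|h\|^2+i|\Phi(h)-y|^2$ over $\caH_T$, and hence $h_i=\bar D\Phi(h_i)^*\lambda_i$ for some $\lambda_i$.

We may replace $\lambda_i$ by its projection onto the range of $\bar D\Phi(h_i)$, and then $|\lambda_i|\le\|h_i\|/c$. By (P1), a subsequence of $(h_i,\lambda_i)$ converges to a pair $(h,\lambda)$ with $\Phi(h)=y$, $h=\bar D\Phi(h)^*\lambda$ and rank at most $r_0$. Thus $V_0\subset\mathcal Z$, which contradicts Lemma \ref{lem:sard}.
\end{proof}

\section{Examples}\label{sec:5}

In this section, subscripts on $u$ and $v$ denote coordinates, and $(e_i)$ is the canonical basis of $\R^m$.
\bigskip

\noindent{\bf Parabolic Anderson models in a common environment}
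\smallskip

Let $\dot F$ be one space-time white noise on $\R_+\times\R$, and let $a_1,\dots,a_m$ be distinct nonzero numbers. Consider
\[ (\partial_t-\partial_x^2)u_i=a_iu_i\dot F,\qquad u_i(0,\cdot)=1,\qquad i\in[m]. \]
Here $k=1$ and $\sigma(v)=Av$, with $A=\mathrm{diag}(a_1,\dots,a_m)$. Thus $E(v)$ is spanned by $Av,A^2v,\dots$, and the Vandermonde determinant shows that $\caO=\{v:v_1\cdots v_m\ne0\}$. Each $u_i$ is strictly positive \cite{mueller}. By Theorem \ref{thm:smooth}, the $mq$ variables $u_i(z_a)$ have a joint density, which is smooth on $(0,\infty)^{mq}$.

In contrast, the solution of $\intd v=Av\,\intd B$ at time $t$ is a function of the single variable $B_t$. All Lie brackets of $\sigma$ with itself vanish.
\bigskip

\noindent{\bf Nonlinear systems with one noise}
\smallskip

Take $k=1$ and $\sigma(v)=(1,\sin v_1,\sin2v_1,\dots,\sin((m-1)v_1))$. The space $E(v)$ contains $\sigma^{(i)}(v)[\sigma(v),\dots,\sigma(v)]=\partial_1^i\sigma(v)$ for all $i\ge0$. The coordinates of $\sigma$ are linearly independent analytic functions of $v_1$, so $\caO=\R^m$. For every drift, and for both operators in \ref{A1}, all finite-dimensional distributions have densities which are smooth everywhere.

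General trees can give more directions than the iterated covariant derivatives $\sigma$, $\nabla_\sigma\sigma$, $\nabla_\sigma(\nabla_\sigma\sigma),\dots$ that appear in \cite{nualartsanz}. Let $\sigma(v)=(1,v_1,v_2-v_1^2/2)$ near $0$. Then $\nabla_\sigma\sigma=e_2$, so these derivatives span only a plane at $0$. However, $\sigma^{(1)}(0)e_2=e_3$, and so $0\in\caO$.
\bigskip

\noindent{\bf Brackets with the drift do not suffice}
\smallskip

Let $m=4$, $k=1$ and $\varrho(v)=v_3^2+v_4^2-1$. Let $\chi\in\caC_0^\infty(\R^4)$ equal one on $\{|v|<2\}$, and put
\[ \sigma=e_1+\chi\varrho\,e_2,\qquad b=(v_3+v_2)e_3+(v_4+\chi v_1v_2)e_4. \]
On $\{|v|<2\}$ the It\^o and Stratonovich drifts coincide. At the points of $\Sigma=\{|v|<2,\ v_2=\varrho=0\}$ we have $\sigma=e_1$ and $[b,\sigma]=2e_2$. Modulo $e_2$, we also have
\[ [b,[b,\sigma]]=-4(e_3+v_1e_4),\qquad[\sigma,[b,[b,\sigma]]]=-4e_4. \]
So the parabolic H\"ormander condition for diffusions holds near $\Sigma$.

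Now start \eqref{spde} from $(0,0,\cos x_1,\sin x_1)$, where $x_1$ is the first coordinate of $x$, with zero velocity in the wave case. The solution is $(\eps Z,0,\cos x_1,\sin x_1)$, where $LZ=\dot F$. Its law gives positive mass to the Lebesgue null set $\Sigma$. The Laplacian has cancelled the drift.
\bigskip

\noindent{\bf An exceptional point for Varadhan's formula}
\smallskip

This example is modelled on those of Ben Arous and L\'eandre \cite{benarousleandre} for diffusions with drift. Consider the wave equation with $d=1$, space-time white noise, $m=k=2$, $q=1$ and $w=0$. Take
\[ \sigma_1=e_1,\qquad\sigma_2=(\sin v_1)^{10}e_2,\qquad b=(\sin v_1)^2e_2. \]
The Lie algebra generated by $\sigma_1,\sigma_2$ spans $\R^2$ at every point, and $I(0)=0$.

Let $\mathcal D$ be the backward light cone of $z_1$, a triangle. The first component is $u_1^\eps=\eps Z$, with $Z$ Gaussian. By Fernique's theorem, its $\frac14$-H\"older seminorm on $\mathcal D$ is at most one, outside an event of probability at most $C\e^{-c/\eps^2}$. Given $F^1$, the variable $u_2^\eps(z_1)$ is Gaussian with mean $\mathsf m$ and variance $\eps^2\mathsf s^2$, where
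\[ \mathsf m=\frac12\int_{\mathcal D}(\sin u_1^\eps)^2,\qquad\mathsf s^2=\frac14\int_{\mathcal D}(\sin u_1^\eps)^{20}. \]
Put $\mathsf M=\max_{\mathcal D}|\sin u_1^\eps|$. If the seminorm is at most one, then $|\sin u_1^\eps|\ge\mathsf M/2$ on a subset of $\mathcal D$ of area at least $c\mathsf M^8$. Hence $\mathsf m\ge c\mathsf M^{10}\ge c'\mathsf s$. It follows that $\P\{u_2^\eps(z_1)\le0\}\le C\e^{-c/\eps^2}$, and \eqref{pointwise} gives
\[ \limsup_{\eps\downarrow0}\eps^2\log p^\eps(0)<0=-I(0). \]
We do not know whether $\caO^q\setminus\caO_*$ always has Lebesgue measure zero.

\appendix
\section{Appendix}

We prove Proposition \ref{prop:standard}. For single equations, existence and Malliavin differentiability are established in \cite{dalang,nualartquer}, and equations with a control term, including Hilbert-valued ones, are treated in \cite[Theorem A.1]{sanzsuess}. These proofs use Picard iteration and the estimate \eqref{basic}. They do not use ellipticity, and they apply to systems without change; see also \cite{enualart}.

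\subsection{Moments and increments}

The first bound in (a) follows from \eqref{basic} and Gronwall's lemma. For the second, subtract the equations for $u^{\eps,h}$ and $u^{0,h}$. The stochastic integral is $O(\eps)$ in $L^p$, and Gronwall's lemma handles the other terms. Both bounds remain valid if $h$ is predictable with $\|h\|\le B$ almost surely.

For the increments, let $z=(t,x)$ and $z'=(t',x')$, with $t\le t'$ and $\delta=|z-z'|\le1$. Suppose first that $\Lambda(s)$ is a function, and put $f_s=\Lambda(t'-s,x'-\cdot)-\Lambda(t-s,x-\cdot)$. Let $a=2d/(2d-\beta)$. By the Hardy--Littlewood--Sobolev inequality, the $\beta$-energy of $|f_s|$ is at most $C\|f_s\|_{L^a}^2$; if $\beta=d=1$ this is trivial. So the squared $L^p$ norm of the increment of $u-w$ is at most
\[ C\int_0^T\big(\|f_s\|_{L^a}^2+\|f_s\|_{L^1}^2\big)\intd s. \]
The explicit kernels satisfy $\int_0^T\|f_s\|_{L^1}^2\intd s\le C\delta^c$ for some $c>0$, and $\int_0^T\|\Lambda(s)\|_{L^{a'}}^2\intd s<\infty$ for some $a'>a$. For the latter, note that $d(1-1/a)=\beta/2<1$ in the heat case, and that $a<2$ for the wave equation with $d=2$. Interpolation between $L^1$ and $L^{a'}$ gives the H\"older bound.

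For the wave equation with $d=3$ we transfer the increment to the integrand, as in \cite{dalangsanz,hhn}. By \eqref{basic}, the times in $(t,t')$ contribute at most $C\delta^{(2-\beta)/4}$. For $s<t$, let $\Theta$ be uniform on the unit sphere, and put $y=x-(t-s)\Theta$ and $y'=x'-(t'-s)\Theta$. Then $|y-y'|\le2\delta$, and $|y-y'|=\delta$ if $t=t'$. With $Z=\sigma_j(u(s,\cdot))$, the increment of the integrand is the measure
\begin{multline*}
 (t'-t)\E_\Theta[Z(y')\boldsymbol\delta_{y'}]+(t-s)\E_\Theta[(Z(y')-Z(y))\boldsymbol\delta_{y'}]\\
 +(t-s)\E_\Theta[Z(y)(\boldsymbol\delta_{y'}-\boldsymbol\delta_y)],
\end{multline*}
where $\boldsymbol\delta_y$ is the Dirac mass at $y$.

We estimate the three terms in $L^p(\Omega;\caH)$. The first is at most $C\delta(t'-s)^{-\beta/2}\le C\delta^{1/2}(t'-s)^{(1-\beta)/2}$, and the last factor has a bounded square integral. The second is at most $C\sup_\Theta\|u(s,y')-u(s,y)\|_p$. For the third, fix $\beta'\in(\beta,2)$. The frequencies $|\xi|\le\delta^{-1/2}$ contribute at most $C\delta^{1-\beta/2}$ to its squared norm, because $|\e^{-\ii\xi\cdot y'}-\e^{-\ii\xi\cdot y}|\le2\delta|\xi|$. The other frequencies contribute at most $C\delta^{(\beta'-\beta)/2}$, by comparison with the $\beta'$-energy. The drift is split in the same way, and there the third term is absent. For $t=t'$, Gronwall's lemma now gives a H\"older bound in space. Inserting this bound in the second term gives the general case.

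\subsection{Derivatives and large deviations}

Differentiating \eqref{mild} $n$ times gives $D^nu^{\eps,h}=\eps^nY_n^{\eps,h}$, where $Y_n^{\eps,h}$ solves the $\caH_T^{\otimes n}$-valued form of \eqref{uS}. In that equation, $\eps$ appears explicitly only in front of the stochastic integral. Induction on $n$, \eqref{basic} and Gronwall's lemma give $\|Y_n^{\eps,h}(z)\|_p\le C$. For $\eps=0$, equation \eqref{mild} is a smooth equation for $(u,h)$, with $u$ in the Banach space of bounded measurable functions. Its linearization in $u$ is invertible, by \eqref{basic}. The implicit function theorem shows that $h\mapsto u^{0,h}$ is smooth, with derivatives $Y_n^{0,h}$. This proves (b).

For (c), which corresponds to \cite[Lemma 3.7]{sanzsuess}, put $G^\eps=(u^{\eps,h}-u^{0,h})/\eps$ and $G^0=F(Y_1^{0,h})$. Subtract their equations and apply Taylor's formula to $\sigma$ and $b$. By (a), the remainders are $O(\eps)$ in every $L^p$, so Gronwall's lemma gives $\|G^\eps-G^0\|_p\le C\eps$. In the same way, $DG^\eps-DG^0=Y_1^{\eps,h}-Y_1^{0,h}$ is $O(\eps)$. For $n\ge2$ we have $D^nG^\eps=\eps^{n-1}Y_n^{\eps,h}\to0$.

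For (d), let $h_i\to h$ weakly. The functions $u^{0,h_i}$ are uniformly bounded, and
\begin{align*}
 (u^{0,h_i}-u^{0,h})(t,x)={}&\langle\Lambda(t-\cdot,x-\cdot)\sigma(u^{0,h}),h_i-h\rangle_{\caH_T}\\
 &+\caI^{0,h_i}\big(\sigma(u^{0,h_i})-\sigma(u^{0,h}),\,b(u^{0,h_i})-b(u^{0,h})\big)(t,x).
\end{align*}
The first term tends to zero. Bound the second by the Riesz energy, as in \eqref{basic}, and apply the reverse Fatou lemma. The function $e(t)=\sup_{s\le t,\,x}\limsup_i|u^{0,h_i}-u^{0,h}|^2(s,x)$ then satisfies $e(t)\le C\int_0^t(t-s)^{-\beta/2}e(s)\intd s$. So $e=0$, and $\Phi$ is sequentially weakly continuous.

In particular, $\Phi$ maps closed balls onto compact sets. Suppose now that predictable controls $h^\eps$, with $\|h^\eps\|\le B$, converge in law to $h$ for the weak topology. Then $X^{\eps,h^\eps}-\Phi(h^\eps)\to0$ in $L^2$, and hence $X^{\eps,h^\eps}\to\Phi(h)$ in law. These two properties are the hypotheses of the criterion of Budhiraja and Dupuis \cite{budhirajadupuis}, whose conclusion is the large deviation principle with good rate function $I$. \hfill$\Box$

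\begin{thebibliography}{99}

\bibitem{agrachev} A. Agrachev. Any sub-Riemannian metric has points of smoothness. \emph{Dokl. Math.} 79 (2009).

\bibitem{bakhtinmattingly} Y. Bakhtin and J. C. Mattingly. Malliavin calculus for infinite-dimensional systems with additive noise. \emph{J. Funct. Anal.} 249 (2007).

\bibitem{ballycaramellino} V. Bally and L. Caramellino. Regularity of Wiener functionals under a H\"ormander type condition of order one. arXiv:1307.3942.

\bibitem{ballypardoux} V. Bally and E. Pardoux. Malliavin calculus for white noise driven parabolic SPDEs. \emph{Potential Anal.} 9 (1998).

\bibitem{barilari} D. Barilari and F. Boarotto. On the set of points of smoothness for the value function of affine optimal control problems. arXiv:1610.07556.

\bibitem{baudointeichmann} F. Baudoin and J. Teichmann. Hypoellipticity in infinite dimensions and an application in interest rate theory. \emph{Ann. Appl. Probab.} 15 (2005).

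\bibitem{benarousleandre} G. Ben Arous and R. L\'eandre. D\'ecroissance exponentielle du noyau de la chaleur sur la diagonale, I and II. \emph{Probab. Theory Related Fields} 90 (1991).

\bibitem{budhirajadupuis} A. Budhiraja and P. Dupuis. A variational representation for positive functionals of infinite dimensional Brownian motion. \emph{Probab. Math. Statist.} 20 (2000).

\bibitem{butcher} J. C. Butcher. Coefficients for the study of Runge--Kutta integration processes. \emph{J. Austral. Math. Soc.} 3 (1963).

\bibitem{chn} L. Chen, Y. Hu and D. Nualart. Regularity and strict positivity of densities for the nonlinear stochastic heat equation. arXiv:1611.03909.

\bibitem{ctv} K. Costello, T. Tao and V. Vu. Random symmetric matrices are almost surely nonsingular. \emph{Duke Math. J.} 135 (2006).

\bibitem{dalang} R. C. Dalang. Extending the martingale measure stochastic integral with applications to spatially homogeneous s.p.d.e.'s. \emph{Electron. J. Probab.} 4 (1999).

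\bibitem{dkn} R. C. Dalang, D. Khoshnevisan and E. Nualart. Hitting probabilities for systems of non-linear stochastic heat equations with multiplicative noise. \emph{Probab. Theory Related Fields} 144 (2009).

\bibitem{dalangsanz} R. C. Dalang and M. Sanz-Sol\'e. H\"older--Sobolev regularity of the solution to the stochastic wave equation in dimension three. \emph{Mem. Amer. Math. Soc.} 199 (2009).

\bibitem{gerasimovics} A. Gerasimovi\v cs and M. Hairer. H\"ormander's theorem for semilinear SPDEs. \emph{Electron. J. Probab.} 24 (2019).

\bibitem{hairermattingly} M. Hairer and J. C. Mattingly. A theory of hypoellipticity and unique ergodicity for semilinear stochastic PDEs. \emph{Electron. J. Probab.} 16 (2011).

\bibitem{hmp} R. Herry, D. Malicet and G. Poly. Superconvergence phenomenon in Wiener chaoses. arXiv:2303.02628.

\bibitem{hormander} L. H\"ormander. Hypoelliptic second order differential equations. \emph{Acta Math.} 119 (1967).

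\bibitem{hhn} Y. Hu, J. Huang and D. Nualart. On H\"older continuity of the solution of stochastic wave equations in dimension three. \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 2 (2014).

\bibitem{hhns} Y. Hu, J. Huang, D. Nualart and X. Sun. Smoothness of the joint density for spatially homogeneous SPDEs. arXiv:1410.1581.

\bibitem{leandre1} R. L\'eandre. Majoration en temps petit de la densit\'e d'une diffusion d\'eg\'en\'er\'ee. \emph{Probab. Theory Related Fields} 74 (1987).

\bibitem{leandre2} R. L\'eandre. Minoration en temps petit de la densit\'e d'une diffusion d\'eg\'en\'er\'ee. \emph{J. Funct. Anal.} 74 (1987).

\bibitem{leandrerusso} R. L\'eandre and F. Russo. Estimation de Varadhan pour des diffusions \`a deux param\`etres. \emph{Probab. Theory Related Fields} 84 (1990).

\bibitem{malliavin} P. Malliavin. Stochastic calculus of variation and hypoelliptic operators. In \emph{Proceedings of the International Symposium on Stochastic Differential Equations (Kyoto, 1976)}. Wiley, 1978.

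\bibitem{mueller} C. Mueller. On the support of solutions to the heat equation with noise. \emph{Stochastics Stochastics Rep.} 37 (1991).

\bibitem{muellernualart} C. Mueller and D. Nualart. Regularity of the density for the stochastic heat equation. \emph{Electron. J. Probab.} 13 (2008).

\bibitem{nualart} D. Nualart. \emph{The Malliavin Calculus and Related Topics}, 2nd ed. Springer, 2006.

\bibitem{nualartquer} D. Nualart and L. Quer-Sardanyons. Existence and smoothness of the density for spatially homogeneous SPDEs. \emph{Potential Anal.} 27 (2007).

\bibitem{nualartsanz} D. Nualart and M. Sanz. Malliavin calculus for two-parameter Wiener functionals. \emph{Z. Wahrsch. Verw. Gebiete} 70 (1985).

\bibitem{enualart} E. Nualart. On the density of systems of non-linear spatially homogeneous SPDEs. arXiv:0908.4587.

\bibitem{sanzsuess} M. Sanz-Sol\'e and A. S\"u\ss. Logarithmic asymptotics of the densities of SPDEs driven by spatially correlated noise. arXiv preprint, December 2013.

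\bibitem{torrecilla} M. Sanz-Sol\'e and I. Torrecilla-Tarantino. Probability density for a hyperbolic SPDE with time dependent coefficients. arXiv:math/0607310.

\bibitem{varadhan} S. R. S. Varadhan. On the behavior of the fundamental solution of the heat equation with variable coefficients. \emph{Comm. Pure Appl. Math.} 20 (1967).

\end{thebibliography}

\end{document}
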